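\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\hmax}{h_{\max}}

\title{Constant-Factor and Additive Approximations of\\ Demand Strip Packing with Time Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \textsc{Demand Strip Packing} (DSP) in the form in which it arises in smart grids. Every item has a duration, a demand and its own time window, and the peak of the total demand is to be minimized. Without windows, the approximability of DSP is essentially settled [Jansen, Rau and Tutas 2024, Eberle et al.\ 2024]. With windows, the published polynomial-time ratios grow like a power of $\log n$, even for unit demands.

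We give a randomized polynomial-time constant-factor approximation for arbitrary demands and windows, provided that items may be processed at speed $1+\eps$. The constant does not depend on $\eps$, and $\eps$ may be as small as $1/\sqrt{\log n}$. The closest earlier result with speed augmentation is limited to unit demands and takes quasi-polynomial time. Without any augmentation, we deterministically compute a packing of height $\opt+\Oh(\hmax\log n)$, where $\hmax$ is the largest demand. This carries the logarithmic additive guarantee known for bin packing over to DSP, with or without windows.
\end{abstract}

\section{Introduction}

An electrical grid has to be built for the moment at which demand is highest. Smart grids try to lower this peak by moving flexible tasks in time. \textsc{Demand Strip Packing} models a task as a rectangle whose width is its duration and whose height is the power it draws. Only the sum of the heights at each moment matters, so the rectangles may be sliced vertically.

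In DSP a task may be moved anywhere in the planning horizon. Few real tasks are this flexible. A car, for example, must be charged after it arrives and before it leaves. Such windows change the nature of the problem. Without them, the total area and the tallest item determine the optimum up to a factor of two. With them, a long task may be forced to cover the whole window of a shorter one, which covers the window of a still shorter one, and area says little about the peak. In this paper we ask whether a constant approximation ratio remains possible.

\paragraph*{Demand Strip Packing with Time Windows}
We are given a strip $[0,W)$ and $n\ge2$ items. Item $i$ has a width $w(i)$, a height $h(i)$ and a window $I(i)=[r(i),d(i))\subseteq[0,W)$ of length at least $w(i)$. All numbers are integers encoded in binary. A packing assigns to each item an integral starting point $\lambda(i)$ with $[\lambda(i),\lambda(i)+w(i))\subseteq I(i)$. The \emph{load} at a point is the total height of the items covering it, and the \emph{height} of the packing is the largest load. We write $\opt$ for the minimum height and $\hmax$ for the largest item height. DSP is the case $I(i)=[0,W)$. The case $h(i)=1$ is \textsc{Machine Minimization}.

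A \emph{packing at speed $1+\eps$} assigns to each item a subinterval of its window of length at least $w(i)/(1+\eps)$. Its height is compared with $\opt$, the optimum at speed one. Equivalently, the items keep their widths while the strip and all windows are stretched by $1+\eps$. For DSP, this is the width augmentation considered in~\cite{JRT}.

\paragraph*{Related Work}
Tang et al.~\cite{Tang} gave a $7$-approximation for DSP in 2013. Yaw et al.~\cite{YMML} then showed that ratios below $3/2$ are NP-hard. In 2021, Deppert et al.~\cite{Deppert} and G\'alvez et al.~\cite{Galvez} reached $5/3+\eps$, and in 2024 Eberle et al.~\cite{Eberle} reached $3/2+\eps$. In pseudo-polynomial time, Jansen, Rau and Tutas~\cite{JRT} proved hardness below $5/4$ and gave a $(5/4+\eps)$-approximation. Their paper is the starting point of this work. DSP with unit heights is bin packing. For that problem Karmarkar and Karp~\cite{KK} obtained an additive error of $\Oh(\log^2\opt)$, which Hoberg and Rothvoss~\cite{HR} reduced to $\Oh(\log\opt)$.

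With windows, randomized rounding gives the ratio $\Oh(\log n/\log\log n)$ for arbitrary heights, see Yaw and Mumey~\cite{YM}. Most further work concerns unit heights. In 2004, Chuzhoy et al.~\cite{CGKN} showed that the natural linear program has a matching integrality gap. They strengthened it by lower bounds computed for subintervals and obtained the ratio $\Oh(\sqrt{\log n/\log\log n})$. A constant ratio announced in 2009 was later withdrawn~\cite{CC}. In 2015, Im et al.~\cite{ILMT} obtained a constant ratio with speed augmentation, using a dynamic program that runs in quasi-polynomial time. In 2026, Mohammadi and Salavatipour~\cite{MS} treated restricted processing times, and Yaw~\cite{Yaw} lowered the general ratio to $\Oh((\log n/\log\log n)^{1/3})$. For arbitrary heights, Armbruster et al.~\cite{AGHTW} studied the selection of a most profitable subset of the items. They obtain a constant ratio in quasi-polynomial time with slightly enlarged capacities.

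\paragraph*{Our Contribution}
Our main result is that a vanishing amount of speed suffices for a constant ratio in polynomial time. The difficulty lies in the interaction between different heights. After a simple preprocessing, $\Oh(\log\log n)$ heights remain. Packing them one at a time can lose a factor equal to their number, however well each is packed.

Our algorithm treats all heights together. Items that are wide compared with their windows are handled by a dynamic program. For the others we use a linear program that is conditioned on the loads along a path in a tree of intervals. A random two-coloring of the tree keeps windows apart from the random choices that could spoil them. As a result, sampling places all items except a set of very small total width. We pack this remainder so that the load at every point is bounded by a telescoping sum, which all heights share. In summary, we obtain the following.
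\begin{itemize}
\item A deterministic polynomial-time algorithm with height $\opt+\Oh(\hmax\log n)$ and no augmentation (Theorem~\ref{thm:add}).
\item A randomized polynomial-time algorithm with height $\Oh(\opt)$ at speed $1+\eps$, for every $\eps\ge1/\sqrt{\log n}$ (Theorem~\ref{thm:main}).
\item The same constant-factor guarantee for packings without slicing (Corollary~\ref{cor:geo}).
\end{itemize}
The constant in Theorem~\ref{thm:main} is large, and we have not tried to optimize it. We do not obtain a constant ratio at speed one.

\paragraph*{Structure of the document}
Section~\ref{sec:add} proves the additive bound, which we later use for items of small height. Section~\ref{sec:main} outlines the main algorithm and then analyzes its steps in order. Logarithms are to base two unless stated otherwise.

\section{A logarithmic additive error for DSP with time windows}\label{sec:add}

A \emph{fractional packing} gives each item a probability distribution on its feasible placements. Its load at a point is the expected load. The load at $t$ equals the height of the items that have started by $t$ minus the height of those that have ended by $t$. A rounding procedure therefore only has to control prefix sums in two orders. We combine this observation with iterated grouping in the manner of Karmarkar and Karp~\cite{KK}. Related arguments for prefix sums in several orders appear in~\cite{Bohus,EPR}.

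\begin{thm}\label{thm:add}
There is a deterministic polynomial-time algorithm for DSP with time windows that computes a packing of height at most $\opt+\Oh(\hmax\log n)$.
\end{thm}

\begin{proof}
We first compute a fractional packing by multiplicative weights~\cite{PST}. Let $h_\Sigma\le n\hmax$ be the total height of all items. Give each $t\in\{0,\dots,W-1\}$ the weight $y_t=1$. In each of $R=n^2\lceil\log(W+1)\rceil$ rounds, choose a packing that minimizes $\sum_t y_t\,\mathrm{load}(t)$, and multiply $y_t$ by $1+\mathrm{load}(t)/(nh_\Sigma)$. The weights form a step function with $\Oh(nR)$ steps. Each item can be optimized separately, and some optimal placement starts or ends at a breakpoint of this function or at an end of the window. Thus a round takes polynomial time.

In each round the total weight grows by a factor of at most $1+\opt/(nh_\Sigma)$. If $f(t)$ is the average load at $t$ over all rounds, then
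\[
(1+1/n)^{Rf(t)/h_\Sigma}\le y_t\le W\exp\bigl(R\,\opt/(nh_\Sigma)\bigr).
\]
Since $\ln(1+1/n)\ge1/(n+1)$, this gives $f(t)\le(1+1/n)(\opt+\hmax)\le\opt+3\hmax$.

Next, replace the distribution of each item's starting point by the uniform distribution on its quantiles of order $(j-\frac12)/n$, for $j=1,\dots,n$. Its distribution function changes by at most $1/(2n)$, so the probability that the item covers a given point changes by at most $1/n$. The load rises by at most $\hmax$, and at most $n^2$ variables are now positive.

Suppose that $s>0$ variables lie strictly between $0$ and $1$, and keep all others fixed. Sort these $s$ variables by starting point and form $\lfloor s/8\rfloor$ consecutive groups of eight. Do the same in the order of the end points. For each group, require that the sum of its variables, weighted by item heights, keeps its value. Also require that the variables of each item sum to one. At most $s/2$ items are involved, so there are at most $3s/4$ equations. Move to a vertex of their solution set in $[0,1]^s$. At this vertex at most $3s/4$ variables are fractional.

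A prefix of either order consists of whole groups and at most seven further variables. Hence each load changes by at most $14\hmax$. After $\Oh(\log n)$ repetitions all variables are integral.
\end{proof}

The ratio of this algorithm tends to one whenever $\hmax=o(\opt/\log n)$. For unit heights and no windows, coloring the resulting intervals gives a bin packing with additive error $\Oh(\log n)$, a bound known from~\cite{HR}.

\section{A constant-factor approximation for DSP with time windows}\label{sec:main}

This section proves our main result.

\begin{thm}\label{thm:main}
There are an absolute constant $C$ and a randomized algorithm with the following property. Given an instance of DSP with time windows and $\eps\in(0,1]$, it computes a packing at speed $1+\eps$ whose height is at most $C\cdot\opt$ with probability at least $1-1/n$. Its running time is a polynomial in the input size times $2^{\Oh(\eps^{-1}\log^4(2\eps^{-1}\log n))}$.
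\end{thm}

The last factor is $n^{o(1)}$ for every fixed $\eps$, and also for $\eps=1/\sqrt{\log n}$.

Fractional packings alone cannot give this bound, as the following variant of the gap instance in~\cite{CGKN} shows. Let $q$ be a multiple of four, and take a $q$-ary tree of intervals with $q$ levels. Make each interval the window of a unit-height item that is $4/q$ times as long. There is a fractional packing of height four. At any speed up to two, however, each item above the last level covers a whole child of its window, so some point has load $q$.

We need three concepts to describe the algorithm.

\emph{Cells.} We use a tree of half-open intervals, called cells, in which every cell is divided into $N$ children of equal length. Cells of depth $d$ have length $\ell_d$, a power of two. The left end of the root is the \emph{origin}.

\emph{Slots.} A \emph{shape} is a triple $(h,w,g)$, where $g$ is a power of two and $w$ is a multiple of $g$. A \emph{slot} of this shape is an interval of length $w$ whose distance from the origin is a multiple of $g$. It has height $h$, and slots of different shapes count as different. Each item will receive a shape. The \emph{slots of an item} are the slots of its shape that lie in its window. A packing is \emph{aligned} if it puts each item on one of its slots.

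\emph{Boxes.} A \emph{box} consists of a cell, a number $\Delta$ and a set of items whose windows lie in the cell. The $T=N^\Delta$ descendants $\Delta$ levels below the cell are its \emph{columns}, and all slots of its items must be unions of columns. Each column $t$ has an integral capacity $c(t)$. The box is \emph{feasible} if some aligned packing has load at most $c(t)$ on every column $t$.

The algorithm proceeds as follows.
\begin{enumerate}
\item[1] Guess the optimum, remove flat and tiny items, and round the heights.
\item[2] Align the items with a tree of cells, and classify them as tight or loose.
\item[3] Cut the tree into boxes and process them from the bottom up. For each box and each candidate capacity, do the following.
\begin{enumerate}
\item[4] If the items are tight, pack them by dynamic programming.
\item[5] If they are loose, pack all but a narrow remainder by sampling from a linear program.
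\item[6] Place each remaining item either directly or fractionally.
\item[7] Round the fractional placements.
\end{enumerate}
\end{enumerate}

\paragraph*{Step 1}
Let $L$ be the smallest power of two with $L\ge\max\{2^{14},\log n\}$, and let $k$ be the smallest power of two with $k\ge4/\eps$. Set
\[
K=kL,\qquad m=2L,\qquad \Lambda=K^{30},\qquad N=\Lambda^5,\qquad D=1+\lceil\log_N(2n)\rceil .
\]
We try all values $H=2^j\hmax$ with $0\le j\le L$ and return the best packing found. For the analysis, assume that $\opt\le H<2\opt$.

An item is \emph{flat} if $h(i)\le H/L$. Theorem~\ref{thm:add} packs the flat items with height $\Oh(\opt)$.

An item is \emph{tiny} if $w(i)\le|I(i)|/(2n)$. We place the tiny items on pairwise disjoint intervals, in order of increasing window length. When item $i$ is placed, the earlier ones occupy at most half of $I(i)$ and leave at most $n$ gaps in it. One of these gaps is long enough. The tiny items therefore need height at most $\hmax$.

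We measure the remaining heights in units of $H/L$ and round them up to powers of two. They are now integers, and the optimum is at most $m$. It suffices to find a packing of height $\Oh(m)$ at speed $1+\eps$.

\paragraph*{Step 2}
This is the only step that shortens items. It uses the standard device of two grids shifted by a third.

\begin{lem}\label{lem:align}
We can split the remaining items into ten sets and give each set a tree of cells, such that the following holds. After shrinking the windows, and shrinking the widths by a factor of at most $1+\eps$, each item has a shape $(h,w,g)$ with $k-1\le w/g\le2k-2$. Each set has an aligned packing of height at most $m$. Each item has depths $a\le b\le a+D$ with
\begin{equation}\label{eq:scales}
\tfrac12\Lambda\ell_{a+1}\le|I(i)|\le\ell_a/\Lambda,\qquad \tfrac12\Lambda\ell_{b+1}\le w\le\ell_b/\Lambda .
\end{equation}
Its window is the union of its slots and lies in one cell of depth $a$. Its slots are unions of cells of depth $b+1$.
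\end{lem}

\begin{proof}
For $o\in\{0,\dots,4\}$ consider the cell lengths $\Lambda^oN^j$ with $j\in\mathbb Z$. For any $x>0$, the interval $(x/\Lambda,x\Lambda)$ contains at most two powers of $\Lambda$. So for each item there is an $o$ for which both $w(i)$ and $|I(i)|$ differ from every cell length by a factor of at least $\Lambda$. Fix such an $o$, and let $\ell$ be the smallest cell length above $|I(i)|$.

Let $X$ be the smallest power of two with $X\ge NW$. Then $\ell$ divides $X$, so the grids of spacing $\ell$ with origins $0$ and $-X/3$ are at distance $\ell/3$ from each other. One of them misses $I(i)$. We split the items according to $o$ and this origin. As the root we take the shortest cell of length at least $2X$ that starts at the origin. Now \eqref{eq:scales} holds for some $a\le b$, even without the factors $\frac12$.

Let $g$ be the power of two with $kg\le w(i)<2kg$, and let $w=(\lfloor w(i)/g\rfloor-1)g$. Then $w\ge(1-2/k)w(i)\ge w(i)/(1+\eps)$. Every interval of length $w(i)$ contains a slot of this shape, so an optimal packing yields an aligned one. Shrink the window to the union of the item's slots. Both the width and the window lose at most $2g\le w(i)/2$, which proves \eqref{eq:scales}. We have $g\ge\Lambda\ell_{b+1}/(2k)\ge\ell_{b+1}$, so $g$ is a multiple of $\ell_{b+1}$. Finally, the item is not tiny, so $|I(i)|<4nw$. By \eqref{eq:scales} this gives $N^{b-a-1}<2n$, and hence $b-a\le D$.
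\end{proof}

From now on, widths and windows are the shrunken ones. The cell of depth $a$ that contains the window is the \emph{home} of the item. The depth $b$ is determined by the shape $\tau$, and we denote it by $b(\tau)$. An item is \emph{tight} if $a=b$ and \emph{loose} otherwise.

\paragraph*{Step 3}
We split each of the ten sets into three groups: the tight items, the loose items with $\lfloor a/D\rfloor$ even, and the loose items with $\lfloor a/D\rfloor$ odd. The thirty groups are packed separately and their loads are added.

A tight item belongs to the box at its home, with $\Delta=1$. A loose item belongs to the box at the cell of depth $D\lfloor a/D\rfloor$ that contains its home, with $\Delta=2D$. By Lemma~\ref{lem:align}, slots are unions of columns. Within a group, the columns of one box are the cells of the next boxes down the tree.

A \emph{solver with factor $C_0$} takes a box with capacities in $\{0,\dots,m\}$. It either fails or returns a packing, not necessarily aligned, with load at most $C_0c(t)$ on every column $t$. On a feasible box it fails with probability at most $1/2$.

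\begin{lem}\label{lem:boxes}
With polynomially many calls to a solver with factor $C_0$, we can pack a group with height at most $C_0m$, with probability at least $1-1/(30n)$.
\end{lem}

\begin{proof}
We compute a number $\beta(v)$ for the cell $v$ of every box, from the bottom up. If $v$ contains no home, then $\beta(v)=0$. Only polynomially many cells remain. For each of them we try $s=\max_t\beta(t),\dots,m$ in this order, where $t$ ranges over the columns, and call the solver with $c(t)=s-\beta(t)$. We let $\beta(v)$ be the first successful value of $s$ and keep the corresponding packing. By repeating each call logarithmically often, we ensure with the required probability that all feasible boxes succeed.

Let $\opt(v)\le m$ be the least height of an aligned packing of the group's items with homes inside $v$. We claim that $\beta(v)\le\opt(v)$. In a packing attaining $\opt(v)$, the items of the box at $v$ put a constant load on each column $t$. The items with homes inside $t$ add at least $\opt(t)$ at some point of $t$. By induction $\opt(t)\ge\beta(t)$, so the box is feasible for $s=\opt(v)$. This proves the claim.

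Again by induction, the packings kept at $v$ and below have total load at most $C_0(\beta(v)-\beta(t))+C_0\beta(t)=C_0\beta(v)$ on column $t$.
\end{proof}

It remains to construct solvers with a constant factor. Fix a box. We count depths from its cell, give columns length one, and only consider intervals that are unions of columns. Since $T\le(2nN^2)^2$, we have $\log(nT)\le3L+2+600\log K\le K$. In particular,
\begin{equation}\label{eq:par}
nT\le2^K,\qquad m\le K,\qquad\Delta\le K,\qquad\text{and at most $K^3$ shapes occur.}
\end{equation}

\paragraph*{Step 4}
A \emph{pattern} of a cell $u$ of depth $b$ is a multiset of slots inside $u$, of shapes $\tau$ with $b(\tau)=b$, whose load is at most $m$ everywhere. This load is constant on each child of $u$.

Patterns correspond to the source-sink paths of an acyclic \emph{pattern graph}, which sweeps the children of $u$ from left to right. A node stores the current child. For each possible end point, it also stores the total height of the chosen slots that cover this child and end there. An \emph{opening arc} adds one slot that starts at the current child, provided the load stays at most $m$. An \emph{advancing arc} moves on to the next child and is labeled with the load on the child it leaves. There are at most $\log N$ values of $g$, and each gives at most $2k$ possible end points. The graph therefore has size $2^{\Oh(k\log^2K)}$.

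For tight items we add approximate counters to this graph. Dynamic programs over approximate counts go back to Im et al.~\cite{ILMT}. Our counters are the exponential histograms of Datar et al.~\cite{DGIM}.

\begin{lem}\label{lem:tight}
For boxes of tight items there is a deterministic solver with factor $2$ and running time $2^{\Oh(k\log^4K)}n^{\Oh(1)}$.
\end{lem}

\begin{proof}
Take the pattern graph of the box's cell and delete every advancing arc whose label exceeds the capacity of its column. For each shape, we divide the slots opened so far into consecutive runs, called buckets. We store only the size of each bucket and the starting point of its newest slot, which is its \emph{stamp}. A new slot forms a bucket of size one. Whenever three buckets have the same size, the two older ones are merged. Thus the sizes are powers of two and do not decrease with age. Every power of two up to the largest size occurs once or twice.

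Let $\nu(x)$ be the number of opened slots of this shape that start at or after $x$. Let $\tilde\nu(x)$ be the total size of the buckets with stamp at least $x$. Clearly $\nu(x)\le\tilde\nu(x)$. Of the buckets counted, only the oldest can contain slots that start before $x$. If its size is $2^j$, then its newest slot and the newer buckets already give $\nu(x)\ge1+(2^j-1)$. Hence $\tilde\nu(x)\le2\nu(x)$.

We allow the sweep to leave the column starting at $y$ only if the following holds for every shape and every $x\le y$: the value $\tilde\nu(x)$ is at least the number of items of that shape whose slots all start in $[x,y]$. The slots of a feasible packing form an allowed path. Conversely, take any allowed path and make two copies of each opened slot. The possible starting points of an item are consecutive among those of its shape, so Hall's condition only needs to be checked on intervals. There it holds because $\tilde\nu\le2\nu$. A matching then gives a packing with load at most $2c$.

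There are $\Oh(k\log^2K)$ shapes. At most $mN$ slots are opened, so each shape has $\Oh(\log K)$ buckets of $\Oh(\log K)$ bits each. This bounds the number of states.
\end{proof}

\paragraph*{Step 5}
For the rest of the analysis the items are loose. Let $v$ be a home of depth $a$. We divide $v$ into \emph{zones} of length $Z=\Lambda\ell_{a+1}/8$, and each zone into $K^6$ \emph{blocks} of equal length. Every block is a union of children of $v$. By \eqref{eq:scales}, every item with a home of depth at most $a$ has a window of length at least $4Z$.

We want to choose patterns at random so that every window receives about its expected number of slots. A single slot in the pattern of $v$ may cover a whole window with home $v$ and influence all later choices there. To prevent this, we let each cell either serve as a home or carry a pattern, but not both. The top-down sampling itself follows Garg, Konjevod and Ravi~\cite{GKR}.

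\begin{lem}\label{lem:sample}
Given a feasible box of loose items, we can find the following with probability at least $1/2$:
\begin{itemize}
\item a packing of some of the items with load at most $4c$, and
\item an assignment of every other item to a zone of its home that lies inside its window, such that the total width assigned to a zone is at most the length of one of its blocks.
\end{itemize}
\end{lem}

\begin{proof}
Let $\delta=K^{-10}$. A \emph{test} is a triple $(v,\tau,J)$, where $v$ is a home of some depth $a$, $\tau$ is a shape with $b(\tau)>a$, and $J\subseteq v$ is an interval of length at least $\Lambda\ell_{a+1}/2$. Its \emph{demand} $q$ is the total width of the items with home $v$, shape $\tau$ and window inside $J$. By \eqref{eq:par} there are at most $K^44^K$ tests.

We use the following estimate twice. Fix a cell length $\ell\le\ell_{a+1}$. At most $2|J|/\ell$ cells of this length meet $J$. Suppose that they carry independent random variables with values in $[0,m\ell]$. By Hoeffding's inequality, the sum of these variables falls more than $\delta|J|$ below its mean with probability at most
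\begin{equation}\label{eq:hoeff}
\exp\bigl(-\delta^2|J|/(m^2\ell)\bigr)\le\exp(-K^8/2).
\end{equation}
Note that slots inside a cell of length $\ell$ have total width at most $m\ell$ if their load is at most $m$.

\emph{Coloring the cells.} Color each cell red or blue, independently and uniformly. Fix a feasible aligned packing and a test, and let $b=b(\tau)$. Consider the slots on which this packing puts the items counted by $q$. At most $m$ of them cross any given border between cells of depth $b$. The slots crossing such borders therefore have total width at most $(2|J|/\ell_b)\cdot m\ell_b/\Lambda\le\delta|J|$. Each of the other slots lies in a single cell of depth $b$. By \eqref{eq:hoeff}, those in blue cells have total width at least
\begin{equation}\label{eq:blue}
q/2-2\delta|J|,
\end{equation}
except with probability $\exp(-K^8/2)$.

\emph{The linear program.} We now treat the items with red homes. Remove all opening arcs from the pattern graphs of red cells. In a blue cell of depth $b$, replace each opening arc by $b$ parallel arcs, which give the slot a \emph{tag} $a\in\{0,\dots,b-1\}$. A slot with tag $a$ is reserved for items with a home of depth $a$.

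A \emph{history} of a cell $u$ of depth $d$ is a sequence $\xi\in\{0,\dots,m\}^d$. It lists the loads that the patterns of the proper ancestors of $u$ put on $u$. Since $m+1\le N$, there are at most $2T^2$ pairs $(u,\xi)$. Each pair has a variable $y(u,\xi)\ge0$. Unless $u$ is a column, the pair also has a nonnegative source-sink flow $\varphi_{u,\xi}$ of value $y(u,\xi)$ in the pattern graph of $u$. We impose the following constraints.
\begin{enumerate}
\item[(a)] The cell of the box, with the empty history, has $y=1$.
\item[(b)] If $u'$ is a child of $u$, then $y(u',(\xi,z))$ equals the flow of $\varphi_{u,\xi}$ on the advancing arcs that leave $u'$ with label $z$.
\item[(c)] If $t$ is a column and the entries of $\xi$ sum to more than $c(t)$, then $y(t,\xi)=0$.
\item[(d)] Let $(v,\tau,J)$ be a test in which $v$ is red and has depth $a$, and let $\xi$ be a history of $v$. Over all descendants of $v$ and all their histories extending $\xi$, add up the flow on the arcs that open a slot of shape $\tau$ and tag $a$ inside $J$. This sum, multiplied by the width of $\tau$, is at least $y(v,\xi)\,(q/2-2\delta|J|)$.
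\end{enumerate}
Suppose that \eqref{eq:blue} holds for all tests. From the fixed packing, keep every item whose home is red and whose slot lies in a blue cell of depth $b(\tau)$. These slots define a pattern and a history for every cell, and they form an integral solution. So the program is feasible, and we compute some solution.

\emph{Sampling.} Visit the cells from the top down. At a cell $u$ with history $\xi$, draw a path from a path decomposition of $\varphi_{u,\xi}/y(u,\xi)$ and open its slots. This determines the histories of the children. Only pairs with $y>0$ are reached, so by (c) the opened slots have load at most $c$.

Fix a test in which $v$ is red, and condition on the history $\xi$ of $v$. By (b), a descendant $u$ receives an extension $\xi'$ of $\xi$ with probability $y(u,\xi')/y(v,\xi)$. By (d), the opened slots of shape $\tau$ and tag $a$ inside $J$ have expected total width at least $q/2-2\delta|J|$. Each of these slots lies in one child of $v$. Since $v$ is red, every child has the history $(\xi,0)$, so the children contribute independently. By \eqref{eq:hoeff}, the total width is at least
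\begin{equation}\label{eq:opened}
q/2-3\delta|J|,
\end{equation}
except with probability $\exp(-K^8/2)$.

\emph{Matching.} Assume that \eqref{eq:opened} holds for all these tests. Fix a red home $v$ of depth $a$ and a shape $\tau$ of width $w$. We match each item with this home and shape either to one of its opened slots with tag $a$ or to a zone of $v$ inside its window. An opened slot accepts two items, and a zone accepts $\lceil24\delta Z/w\rceil$ items.

To verify Hall's condition for a set $Y$ of items, consider their ranges $[r(i),d(i)-w]$ of starting points. Items with disjoint ranges share neither a slot nor a zone, since $Z\ge w$. We may therefore assume that the union of the ranges is connected. Then the union $J$ of the windows is an interval, and every slot of shape $\tau$ in $J$ is a slot of some item in $Y$. Moreover, $|Y|w$ is at most the demand $q$ of the test $(v,\tau,J)$.

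By \eqref{eq:opened}, the opened slots accept at least $(q-6\delta|J|)/w$ items. Among the windows that cover $J$ there are pairwise disjoint ones of total length at least $|J|/2$. Each has length at least $4Z$, so at least half of it consists of whole zones. Thus $Y$ is adjacent to at least $|J|/(4Z)$ zones, which accept at least $6\delta|J|/w$ items. Hall's condition follows.

Since $w\le\ell_{a+1}/\Lambda\le\delta Z$, a zone receives total width at most $25\delta Z$ per shape. Over all shapes it receives at most $25K^3\delta Z\le Z/K^6$.

Finally, exchange the colors and repeat. Every home is red in exactly one round, and each round adds load at most $2c$. The total failure probability is at most $4K^44^K\exp(-K^8/2)<1/2$.
\end{proof}

\paragraph*{Step 6}
From here on we consider only the items assigned to zones. The items of a zone fit side by side into any one of its blocks. We cannot always place them there, because blocks of many depths may be nested. To decide when a block is affordable, we bound the capacity that can remain free on an interval. This is a weighted form of the recursive lower bounds of Chuzhoy et al.~\cite{CGKN}.

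We define the \emph{slack} $\sigma(J)$ of all intervals $J$ in order of increasing length. For a column $t$, let $\sigma(t)=c(t)$. For a longer interval, let $\sigma(J)$ be the largest integer $s\ge0$ for which the following system has a nonnegative solution. It has a variable $x_{i,S}$ for each item $i$ with $I(i)\subseteq J$ and each slot $S$ of $i$.
\begin{align}
\sum_Sx_{i,S}&=1&&\text{for all $i$},\label{eq:lp1}\\
\sum_i\sum_{S\supseteq J'}h(i)\,x_{i,S}&\le\sigma(J')-s&&\text{for all intervals $J'\subsetneq J$},\label{eq:lp2}\\
x_{i,S}&=0&&\text{if $\sigma(S)<s+h(i)$.}\label{eq:lp3}
\end{align}
Every slot of a loose item is shorter than its window, so $\sigma(S)$ is already known. If there is no such $s$, the solver fails. By \eqref{eq:lp2}, $J'\subseteq J$ implies $\sigma(J')\ge\sigma(J)$.

\begin{lem}\label{lem:slack}
In a feasible box, $\sigma(J)$ is defined for every interval $J$.
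\end{lem}

\begin{proof}
Let $\sigma^*(J)\ge0$ be the maximum of $\min_{t\subseteq J}(c(t)-\mathrm{load}(t))$ over all aligned packings of the items with windows in $J$. We show by induction that $\sigma(J)\ge\sigma^*(J)$. This is clear for columns.

Take a packing that attains $s=\sigma^*(J)$. Let $J'\subsetneq J$, and let $z$ be the total height of the items whose slots contain $J'$. None of them has its window inside $J'$. If we keep only the items with windows inside $J'$, capacity at least $s+z$ is free on all of $J'$. Hence $s+z\le\sigma^*(J')\le\sigma(J')$, which is \eqref{eq:lp2}. Taking a used slot as $J'$ gives \eqref{eq:lp3}.
\end{proof}

For each cell $u$, take a solution for $J=u$ and $s=\sigma(u)$. Delete all entries below $1/(2T)$ and rescale so that \eqref{eq:lp1} holds again. Call the result $x^u$. An item has at most $T$ slots, so no entry has more than doubled.

The following procedure \emph{marks} cells, beginning with the cell of the box. Each marked cell $u$ keeps a \emph{supply} $\kappa_u(S)$ for every slot $S$, which is initially zero. Let $\theta=1/(2K)$. We process the homes in order of increasing depth. For a home $v$ of depth $a$, let $u$ be the smallest marked cell that contains $v$, and do the following.
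\begin{enumerate}
\item[(i)] An item $i$ with home $v$ is \emph{direct} if $\sigma(I(i))\ge\sigma(u)+h(i)$. Otherwise it is \emph{bound to $u$}, and we add $x^u_{i,S}$ to $\kappa_u(S)$ for each of its slots $S$.
\item[(ii)] Call a shape $\tau$ and its slots \emph{short} if $b(\tau)>a$. In each zone of $v$, number the blocks from left to right. The \emph{candidates} are the blocks $2,4,\dots,K^6-2$. Let $A_j^\tau$ be the total supply $\kappa_u$ of the slots of shape $\tau$ that meet candidate $j$. Choose a candidate $j$ such that for every short shape
\begin{equation}\label{eq:good}
A_j^\tau\le\theta\sum_{j'<j}A_{j'}^\tau\qquad\text{and}\qquad A_j^\tau\le\theta\sum_{j'>j}A_{j'}^\tau ,
\end{equation}
where $j'$ ranges over the candidates of the zone.
\item[(iii)] Multiply $\kappa_u(S)$ by $1+\theta$ for all slots $S\subseteq v$. Then set $\kappa_u(S)=0$ for all short slots that meet a chosen block.
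\item[(iv)] Place the direct items assigned to each zone side by side in its chosen block. Mark all children of $v$ that lie in chosen blocks.
\end{enumerate}
Inside a newly marked cell, the procedure switches to that cell's own fractional solution. Part (iii) ensures that the short slots of the old solution do not compete with it.

\begin{lem}\label{lem:clear}
A candidate satisfying \eqref{eq:good} always exists. When the procedure ends, every marked cell $u$ has the following properties.
\begin{enumerate}
\item[(a)] $\kappa_u(S)\le2\sum_ix^u_{i,S}$ for every slot $S$.
\item[(b)] The items bound to $u$ have an aligned fractional packing that puts total mass at most $\kappa_u(S)$ on each slot $S$.
\item[(c)] Let $u'$ be a marked cell whose smallest marked proper ancestor is $u$. Every slot with $\kappa_u(S)>0$ that meets $u'$ contains $u'$.
\end{enumerate}
\end{lem}

\begin{proof}
A supply is multiplied at most once per depth, and $(1+\theta)^K<2$. This proves (a) at all times. In particular, the total supply of $u$ is at most $2n$. Every positive supply is at least $1/(2T)$.

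Fix a zone and a shape, and scan the candidates from left to right. After the first candidate that violates the left inequality in \eqref{eq:good}, the running sum of the $A_j^\tau$ is at least $1/(2T)$. Each further violation multiplies it by more than $1+\theta\ge2^\theta$. A short slot is shorter than a block, so it meets at most one candidate, and the running sum never exceeds $2n$. There are thus at most $1+\log(4nT)/\theta\le3K^2$ violations. Over both directions and all shapes, at most $6K^5$ of the $K^6/2-1$ candidates are excluded.

We show that (b) holds throughout. Part (i) preserves it by \eqref{eq:lp1}. For part (iii), consider a zone with chosen block $j$, a short shape $\tau$, and an item with mass on a slot of this shape that meets block $j$. The home of this item has depth at most $a$, so its window is longer than the zone. The window therefore reaches from block $j$ to one end of the zone, say the left one. It then contains every short slot that meets a candidate $j'<j$. We move the mass to those of these slots that have shape $\tau$, in proportion to their supplies. Over all items, mass at most $A_j^\tau$ moves in either direction. By \eqref{eq:good}, the increase by the factor $1+\theta$ makes room for it. The receiving slots lie inside the zone and miss block $j$, so they keep their supply.

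For (c), let $v$ be the parent of $u'$ and let $a$ be its depth. When $v$ was processed, the short slots meeting $u'$ lost their supply. Items bound to $u$ afterwards have homes disjoint from $u'$, so these supplies stay zero. Every other slot has $b(\tau)\le a$ and is a union of cells of depth $a+1$. It either contains $u'$ or misses it.
\end{proof}

We compute the fractional packings in (b) by maximum flow.

\paragraph*{Step 7}
It remains to round these fractional packings. The next lemma has the same flavor as the rounding procedures in~\cite{CGKN} and \cite[Lemma~3]{Yaw}. Those bound the peak, whereas we need a bound at every single column.

We use the following theorem of Lenstra, Shmoys and Tardos~\cite{LST,ST}. Suppose that items are assigned fractionally to resources, where the size of an item may depend on the resource. Then one can find in polynomial time an integral assignment that uses only pairs in the support. The total size at each resource exceeds its fractional value by at most the largest size in its support.

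\begin{lem}\label{lem:round}
Consider a fractional packing in which no slot with positive mass contains the window of any of its items. Let $f(t)$ be the expected number of items covering column $t$. In polynomial time we can place every item inside its window so that each column $t$ is covered by at most $128\lceil f(t)\rceil$ items.
\end{lem}

\begin{proof}
\emph{Slots near the ends of a window.} Call a slot of an item of width $w$ \emph{outer} if it lies within the first or the last $4w$ columns of the window. Suppose that an item has mass at least $1/2$ on outer slots. Their starting points are covered by eight half-open intervals of length $w$, and one of these carries mass at least $1/16$. The slots starting in it share a column. Put the item on their median, weighted by mass. Each column of the median is covered either by all earlier or by all later slots of this family. So the item contributes at least $1/32$ to $f$ there. All items placed in this way cover $t$ at most $32f(t)$ times.

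For the other items, discard the outer slots and rescale. Their coverage $f'$ satisfies $f'\le2f$.

\emph{Levels.} Among the pairs of an item and a slot with positive mass, choose a minimal family whose slots have the same union as all of them. By minimality, it covers no column three times. Decrease its masses at unit rate until one vanishes, then choose a new family, and continue until nothing is left. At time $z$ the remaining coverage of $t$ is at most $\max\{0,f'(t)-z\}$. \emph{Level $j$} is the mass removed during the time interval $[j-1,j)$. It covers every column with mass at most two, and its slots lie in $U_j=\{t:f'(t)>j-1\}$.

Next, build a set $P$ of columns. While some window misses $P$, take such a window with the leftmost right end and add its last column to $P$. In the end every window meets $P$. An interval containing two columns of $P$ contains a whole window. So each slot with positive mass contains at most one column of $P$. The maximal intervals of $U_j\setminus P$ are the \emph{bins} of level $j$.

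\emph{Resources.} Consider the mass that an item $i$ of width $w$ has on a slot $S$ in level $j$. We send it to a resource as follows.
\begin{itemize}
\item If $S$ contains $p\in P$, we send it to the resource $(j,p)$, where every item has size one. This resource receives total size at most two.
\item If $S$ lies in a bin $B\subseteq I(i)$, we send it to $B$, with size $w$. The bin receives total size at most $2|B|$.
\item Otherwise $S$ lies in a bin $B\not\subseteq I(i)$. The window meets $P$, so it extends beyond one end of $B$ and ends inside $B$. By symmetry, let it extend beyond the left end $\alpha$ of $B$. Since $S$ is not outer, $d(i)-\alpha>4w$. Let $e>w$ be the power of two with $2e\le d(i)-\alpha<4e$. We send the mass, with size $w$, to the \emph{piece} $[\alpha+e,\alpha+2e)\subseteq B\cap I(i)$. All slots sent to this piece lie in $[\alpha,\alpha+4e)$, so it receives total size at most $8e$. Pieces measured from the right end of $B$ are separate resources.
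\end{itemize}
Now apply the theorem of Lenstra, Shmoys and Tardos. A resource $(j,p)$ receives at most three items. We put each of them on one of its own slots of level $j$ that contains $p$. A bin receives total width at most three times its length, and a piece at most nine times its length. Next Fit arranges these items in at most $6$ and $18$ rows, respectively. Every item stays inside its window.

In each level, a column $t$ lies in at most one bin and two pieces. A slot through $t$ can contain only the nearest column of $P$ on either side. So a level covers $t$ at most $6+36+6=48$ times, and not at all unless $t\in U_j$. The total is at most $32f(t)+48\lceil2f(t)\rceil\le128\lceil f(t)\rceil$.
\end{proof}

\begin{lem}\label{lem:rest}
In a feasible box, the items assigned to zones can be packed with load at most $769c$.
\end{lem}

\begin{proof}
Fix a marked cell $u$ and a height $h$. By \eqref{eq:lp3}, a slot $S$ of height $h$ with $\kappa_u(S)>0$ has $\sigma(S)\ge\sigma(u)+h$. An item $i$ of height $h$ bound to $u$ has $\sigma(I(i))<\sigma(u)+h$. Hence $S$ does not contain $I(i)$. We may therefore apply Lemma~\ref{lem:round} separately for each $u$ and $h$.

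Fix a column $t$. Let $u_0\supset\dots\supset u_r$ be the marked cells containing it, and put $u_{r+1}=t$. Homes of loose items have depth at most $\Delta-2$, so $u_r\ne t$. Define
\[
\gamma_j=\sigma(u_{j+1})-\sigma(u_j)\ge0,\qquad\text{so that}\qquad\sum_{j=0}^r\gamma_j=c(t)-\sigma(u_0)\le c(t).
\]

Of the bound items, only those bound to some $u_j$ can cover $t$. By Lemma~\ref{lem:clear}(c), every slot through $t$ with positive supply $\kappa_{u_j}$ contains $u_{j+1}$. Let $f_h(t)$ be the expected number of items of height $h$ that are bound to $u_j$ and cover $t$. Lemma~\ref{lem:clear}(a) and \eqref{eq:lp2}, which $x^{u_j}$ satisfies up to a factor of two, give $\sum_hhf_h(t)\le4\gamma_j$. Moreover, if $f_h(t)>0$, then some slot $S\supseteq u_{j+1}$ has $\sigma(u_j)+h\le\sigma(S)\le\sigma(u_{j+1})$, so $h\le\gamma_j$. The heights are powers of two. After rounding, the load of these items on $t$ is therefore at most
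\[
128\sum_hh\lceil f_h(t)\rceil\le128\,(4\gamma_j+2\gamma_j)=768\gamma_j .
\]

A direct item covering $t$ lies in the block that caused some $u_{j+1}$ with $j<r$ to be marked. For each $j$ there is at most one such item $i$, and $u_{j+1}\subseteq I(i)$. Thus $h(i)\le\sigma(I(i))-\sigma(u_j)\le\gamma_j$. Summing over $j$ proves the lemma.
\end{proof}

Lemmas~\ref{lem:sample} and~\ref{lem:rest} give a solver with factor $773$ for loose items. It fails if one of its steps cannot be carried out. Lemma~\ref{lem:tight} gives a solver for tight items. By Lemma~\ref{lem:boxes}, all thirty groups are packed with total height $\Oh(m)$ with probability at least $1-1/n$. In the original units this is $\Oh(\opt)$, and the flat and tiny items add another $\Oh(\opt)$. None of these constants depends on $\eps$.

\paragraph*{Running time:}
Steps 1 to 3 make polynomially many calls to the solvers. A box has $T\le(2nN^2)^2$ columns, where $N=K^{150}$. Step 4 takes time $2^{\Oh(k\log^4K)}n^{\Oh(1)}$. The linear program of Step 5 has size $T^{\Oh(1)}2^{\Oh(k\log^2K)}$. Step 6 solves $\Oh(mT^2)$ linear programs of size polynomial in $n$ and $T$. The rest of Steps 6 and 7 is polynomial in $n$ and $T$ as well. Since $k=\Oh(1/\eps)$ and $K=\Oh(\eps^{-1}\log n)$, the total is as claimed in Theorem~\ref{thm:main}. \qed

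\subsection{Packing without slicing}
Gergov~\cite{Gergov} showed that rectangles with fixed horizontal positions and maximum load $H$ can be given vertical positions, in polynomial time, so that they do not overlap and use height at most $3H$. Applying this to the output of Theorem~\ref{thm:main} gives the following.

\begin{cor}\label{cor:geo}
Theorem~\ref{thm:main} remains true, with $3C$ in place of $C$, if the items must be packed as non-overlapping rectangles. Here $\opt$ is still the optimum with slicing.
\end{cor}

Through the correspondence between DSP and \textsc{Parallel Task Scheduling}~\cite{JRT}, this has a scheduling interpretation. Suppose that rigid parallel jobs with release times and deadlines fit on $M$ machines. Then we can schedule them on $\Oh(M)$ machines of speed $1+\eps$, with every job on consecutive machines.

\section{Conclusion}
With a speedup that tends to one as the instance grows, peak demand can be approximated within a constant factor in polynomial time, for arbitrary demands and time windows. Without any speedup, the error is at most $\Oh(\log n)$ times the largest demand. The second guarantee suits grids in which each appliance is small compared with the peak. The first needs no such assumption.

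The main open question is whether Theorem~\ref{thm:main} holds at speed one. Our proof uses the speedup to reduce the numbers of shapes and of starting points. This keeps the pattern graphs small and lets items exchange slots in Lemmas~\ref{lem:sample} and~\ref{lem:clear}. With exact widths, an item may fit into the slot of no other item.

It would also be useful to obtain a small constant, and to extend the result to a supply that varies over time. Our solvers already respect a capacity for each column up to a constant factor, but they need these capacities to be integers of size $\Oh(\log n)$.

\begin{thebibliography}{99}
\bibitem{AGHTW} A.~Armbruster, F.~Grandoni, E.~Husi\'c, A.~Tinguely and A.~Wiese. On the approximability of unsplittable flow on a path with time windows. arXiv:2503.17802, 2025.
\bibitem{Bohus} G.~Bohus. On the discrepancy of 3 permutations. \emph{Random Structures \& Algorithms} 1, 1990.
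\bibitem{CC} J.~Chuzhoy and P.~Codenotti. Resource minimization job scheduling. APPROX 2009, and its erratum.
\bibitem{CGKN} J.~Chuzhoy, S.~Guha, S.~Khanna and J.~Naor. Machine minimization for scheduling jobs with interval constraints. FOCS 2004.
\bibitem{DGIM} M.~Datar, A.~Gionis, P.~Indyk and R.~Motwani. Maintaining stream statistics over sliding windows. \emph{SIAM J. Comput.} 31, 2002.
\bibitem{Deppert} M.~Deppert, K.~Jansen, A.~Khan, M.~Rau and M.~Tutas. Peak demand minimization via sliced strip packing. APPROX 2021.
\bibitem{Eberle} F.~Eberle, F.~Hommelsheim, M.~Rau and S.~Walzer. A tight $(3/2+\eps)$-approximation algorithm for demand strip packing. arXiv:2408.08627, 2024.
\bibitem{EPR} F.~Eisenbrand, D.~P\'alv\"olgyi and T.~Rothvo\ss. Bin packing via discrepancy of permutations. SODA 2011.
\bibitem{Galvez} W.~G\'alvez, F.~Grandoni, A.~Jabal Ameli and K.~Khodamoradi. Approximation algorithms for demand strip packing. APPROX 2021.
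\bibitem{GKR} N.~Garg, G.~Konjevod and R.~Ravi. A polylogarithmic approximation algorithm for the group Steiner tree problem. \emph{J. Algorithms} 37, 2000.
\bibitem{Gergov} J.~Gergov. Algorithms for compile-time memory optimization. SODA 1999.
\bibitem{HR} R.~Hoberg and T.~Rothvoss. A logarithmic additive integrality gap for bin packing. SODA 2017.
\bibitem{ILMT} S.~Im, S.~Li, B.~Moseley and E.~Torng. A dynamic programming framework for non-preemptive scheduling problems on multiple machines. SODA 2015.
\bibitem{JRT} K.~Jansen, M.~Rau and M.~Tutas. Hardness and tight approximations of demand strip packing. arXiv preprint, April 2024.
\bibitem{KK} N.~Karmarkar and R.~M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. FOCS 1982.
\bibitem{LST} J.~K. Lenstra, D.~B. Shmoys and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Math. Programming} 46, 1990.
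\bibitem{MS} M.~Mohammadi and M.~R. Salavatipour. Approximation algorithms for machine minimization. ESA 2026.
\bibitem{PST} S.~A. Plotkin, D.~B. Shmoys and \'E.~Tardos. Fast approximation algorithms for fractional packing and covering problems. \emph{Math. Oper. Res.} 20, 1995.
\bibitem{ST} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Math. Programming} 62, 1993.
\bibitem{Tang} S.~Tang, Q.~Huang, X.-Y. Li and D.~Wu. Smoothing the energy consumption: peak demand reduction in smart grid. INFOCOM 2013.
\bibitem{Yaw} S.~Yaw. A cube-root approximation bound for nonpreemptive machine minimization. arXiv:2612.14259, 2026.
\bibitem{YM} S.~Yaw and B.~Mumey. Scheduling non-preemptible jobs to minimize peak demand. \emph{Algorithms} 10, 2017.
\bibitem{YMML} S.~Yaw, B.~Mumey, E.~McDonald and J.~Lemke. Peak demand scheduling in the smart grid. SmartGridComm 2014.
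\end{thebibliography}

\end{document}
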